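# Well-posedness in $H^3$ and global regularity for the periodic generalized bi-Schrödinger flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onodera proved that the generalized bi-Schrödinger flow of closed curves in a compact locally Hermitian symmetric space is unique in $H^6$. We prove unconditional uniqueness in $L^\infty_tH^3_x$, and local well-posedness in $H^s$ for every real $s\ge3$, for every compact Kähler target. Solutions persist as long as their $H^2$ norm stays bounded. This gives large-data global well-posedness in several cases, including the Hamiltonian flow of the bienergy into any compact Kähler manifold. Uniqueness follows from a Lipschitz estimate in $L^2$, and we show that this estimate fails below $H^3$.

## 1. Introduction

Let $(N,J,h)$ be a compact Kähler manifold of complex dimension $n$, with curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We embed $N$ isometrically in $\mathbb R^d$ to define $H^s(\mathbb T;N)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. For a curve $u$, write $q=u_x$, and let $\nabla$ be the covariant $x$-derivative along $u$.

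The generalized bi-Schrödinger flow of Ding and Wang [DW] is
$$u_t=J\operatorname{grad}E(u),\qquad E(u)=\int_{\mathbb T}\Big(\frac\beta2|\nabla q|^2+\frac\alpha2|q|^2+\gamma\,h(R(q,Jq)Jq,q)\Big)dx, \tag{A}$$
with real constants $\alpha,\beta,\gamma$ and $\beta\ne0$. When $N$ is locally Hermitian symmetric, that is, when $R$ is parallel, Onodera studied the larger family
$$u_t=a_1J\nabla^3q+a_2J\nabla q+a_3R(\nabla q,q)Jq+a_4R(Jq,q)\nabla q,\qquad a_1\neq0. \tag{B}$$
On such targets, (A) is (B) with $(a_1,a_2,a_3,a_4)=(\beta,-\alpha,\beta+8\gamma,-12\gamma)$; see [O1].

### Previous results

For (B) on compact locally Hermitian symmetric spaces, Onodera proved local existence in $H^m$ for integers $m\ge5$ [O1], and uniqueness of these solutions for $m\ge6$ [O2]. Both proofs use that $R$ is parallel. To our knowledge these are the best results for closed curves in targets of arbitrary dimension. On the real line, local smoothing gives local existence for related flows into general Kähler targets [CO], but it is unavailable on $\mathbb T$.

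Later work concerns semilinear equations formally related to (B) by the Hasimoto transform, whose unknown has the regularity of $q$. For such systems, Onodera [O3, O4] proved local well-posedness in $H^m$ for $m\ge4$, which corresponds to $u\in H^5$. This extends Segata's scalar result [S].

For the scalar equation, under a condition on its coefficients, Kato [K] proved unconditional well-posedness in $H^1$, with global results under further conditions. This is formally the level $u\in H^2$. However, the scalar equation corresponds only to surfaces of constant curvature, and the Hasimoto transform of a closed curve is periodic only up to holonomy. We do not improve that scalar theorem.

### New results

Throughout, *the equation* means either (A) on an **arbitrary** compact Kähler manifold, or (B) with arbitrary coefficients on a compact locally Hermitian symmetric space. Its right side is continuous from $H^3(\mathbb T;N)$ to $H^{-1}$, and bounded on bounded sets. So distributional solutions in $L^\infty_tH^3$ make sense. They belong to $W_t^{1,\infty}H^{-1}$ and are weakly continuous in $H^3$.

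**Theorem 1.**

(i) *If $u,v$ are solutions with norm at most $K$ in $L^\infty([0,T];H^3)$, then*
$$\|u(t)-v(t)\|_{L^2}\le Ce^{Ct}\|u(0)-v(0)\|_{L^2},\qquad C=C(K). \tag{1}$$
*In particular, solutions are unique in $L^\infty_tH^3$.*

(ii) *For every $K_0$ there is $T>0$ with the following property. For every real $s\ge3$ and every $u_0\in H^s(\mathbb T;N)$ with $\|u_0\|_{H^3}\le K_0$, there is a solution $u\in C([-T,T];H^s)$ with $u(0)=u_0$. The map $u_0\mapsto u$ is continuous in these topologies.*

**Theorem 2.** *If a solution from Theorem 1 has a finite maximal time, then $\|u(t)\|_{H^2}$ is unbounded near that time. For (A), $\|u_x(t)\|_{L^2}$ is unbounded as well.*

*Let $\mathcal H$ be the holomorphic sectional curvature of $N$. Then (A) is globally well-posed in $H^s$, for all $s\ge3$, in each of the following cases:*

(a) *$\gamma=0$ and $\alpha\beta\ge0$, with $N$ arbitrary;*

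(b) *$\beta\gamma\mathcal H>0$ everywhere; or $\beta\gamma\mathcal H\ge0$ everywhere and $\alpha\beta>0$;*

(c) *$N$ is locally Hermitian symmetric and $\beta=-8\gamma$.*

Case (a) is a fourth-order analogue of the global regularity theorem of Wang and Zhou for periodic Schrödinger maps [WZ].

**Theorem 3.** *Consider (A) on $\mathbb{CP}^2$ with any $\alpha,\gamma$ and $\beta\ne0$, and let $s<3$. There are smooth global solutions $u_k,v_k$, bounded in $L^\infty(\mathbb R;H^s)$, and times $t_k\to0^+$, such that*
$$\|u_k(t_k)-v_k(t_k)\|_{L^2}\big/\|u_k(0)-v_k(0)\|_{L^2}\to\infty .$$

Thus $H^3$ is the exact threshold for (1). We do not decide uniqueness below $H^3$, or global existence for the remaining parameters.

### Method

We use a modified energy, an idea applied to these equations in [S, C, O1–O4]. Our correction is nonlocal, and its errors are controlled by $L^4$ norms. We bound these norms by Zygmund's argument [Z] on frequency-dependent time intervals, in the spirit of [BGT, MT]. The frame is corrected for holonomy as in [RRS]. Solutions are compared along geodesics, as in [M]. Theorem 2 needs one further normal form; compare [BIT, K].

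By reversing time, replacing $J$ by $-J$, and rescaling, we may take $t\ge0$ and $\beta=a_1=1$ in the local arguments. We write $\|\cdot\|_p$ for the $L^p(\mathbb T)$ norm and $\langle\cdot,\cdot\rangle$ for the real $L^2$ product. Constants may depend on $N$, on the equation, and on the bounds assumed in the statement at hand.

## 2. Structure of the equation

A *coefficient* $c(q)$ is a tensor at $u$ that depends smoothly on $q\in TN$, including its base point. Its fibre derivative is $c'$. Let $\mathcal P_r$ denote finite sums of terms
$$c(q)(\nabla^{j_1}q,\dots,\nabla^{j_m}q),\qquad m\ge0,\quad j_i\ge1,\quad \textstyle\sum j_i\le r .$$
Let $\mathcal P_r^k$ denote those in which every $j_i\le k$. Then $\nabla\mathcal P_r\subset\mathcal P_{r+1}$ and $\mathcal P_2\subset\nabla\mathcal P_1+\mathcal P_2^1$. The equation has the form
$$u_t=X(u):=J\nabla^3q+M(q)\nabla q+f(q).$$

Write $S_{\rm sy}$ and $S_{\rm sk}$ for the symmetric and skew parts of an endomorphism $S$. We use three facts.

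* $R(V,Z)$ commutes with $J$, and $R(JV,Z)=R(JZ,V)$.
* By the Bianchi identity, $(R(\cdot,V)Z)_{\rm sk}=-\frac12R(V,Z)$.
* If $JS$ is symmetric, then $S_{\rm sk}$ commutes with $J$ and $S_{\rm sy}$ anticommutes with $J$.

Call a pair of endomorphisms $(A,B)\in\mathcal P_0\times\mathcal P_1$ *admissible* if $JA$ is symmetric and
$$B_{\rm sk}=\nabla P+\tilde P,$$
where $P,\tilde P\in\mathcal P_0$ are skew, $P$ commutes with $J$, and $\tilde P$ anticommutes with $J$. Admissible pairs form a vector space.

For a variation $u^\sigma$ with $\partial_\sigma u^\sigma|_{\sigma=0}=Y$, put $\mathcal L_uY=\nabla_\sigma X(u^\sigma)|_{\sigma=0}$.

**Lemma 4.** *There are an admissible pair $(A,B)$ and $C\in\mathcal P_2$ such that*
$$\mathcal L_uY=J\nabla^4Y+\nabla(A\nabla Y)+B\nabla Y+CY .$$
*For each $k\ge2$ there are an admissible pair $(A_k,B_k)$ and $G_k\in\mathcal P^k_{k+2}$ such that, along smooth solutions, $W=\nabla^kq$ satisfies*
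$$\nabla_tW=J\nabla^4W+\nabla(A_k\nabla W)+B_k\nabla W+G_k. \tag{2}$$

*Proof.* Put $R_0=R(\cdot,q)q$, $R_1=R(\cdot,q)\nabla q$, and $DZ=M'[Z]\nabla q+f'[Z]$. The identities $\nabla_\sigma q=\nabla Y$ and $[\nabla_\sigma,\nabla]=R(Y,q)$ give the formula for $\mathcal L_u$, with
$$A=M+JR_0,\qquad B=D+JR_1+\nabla(JR_0)-\nabla M .$$

For (A), write $E=\frac12\int|\nabla q|^2+\int\Phi(q)$. Then
$$\operatorname{grad}E=\nabla^3q+R(\nabla q,q)q-\nabla(\Phi'(q))+\mathcal P_0 .$$
The linearization of this gradient is $\nabla^4+\nabla A^0\nabla+B^0\nabla+C^0$, where $A^0=2R_0-\Phi''$ and $B^0\in-2R(q,\nabla q)+\mathcal P_0$. It is the Hessian of $E$, so it is formally self-adjoint. Hence $A^0$ is symmetric and $B^0$ is skew. Since $A=JA^0$ and $B=JB^0$, the endomorphism $JA$ is symmetric. Also $B_{\rm sk}=\frac12(JB^0-B^0J)$ belongs to $\mathcal P_0$ and anticommutes with $J$.

Equation (B) differs from an instance of (A) by a multiple of $R(Jq,q)\nabla q$. This term contributes
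$$A=R(Jq,q),\qquad B=2R(Jq,\cdot)\nabla q-\nabla A .$$
Here $JA$ is symmetric. Since $R$ is parallel, $B_{\rm sk}=R(Jq,\nabla q)-\nabla A=-\frac12\nabla A$. Thus $(A,B)$ is admissible in both cases.

Next,
$$\nabla_t\nabla^kq=\nabla^{k+1}u_t+\sum_{j=0}^{k-1}\nabla^j\big(R(u_t,q)\nabla^{k-1-j}q\big).$$
In the sum, only $j=k-1$ and $j=k-2$ produce derivatives of $q$ of order greater than $k$. Leibniz' rule gives (2), with
$$A_k=M+R_0J,\qquad B_k=D+R_1J+k\nabla M+(k-2)\nabla(R_0J).$$
For each $S\in\{JR_0,\,R_0J,\,M\}$, the endomorphism $JS$ is symmetric. So $JA_k$ is symmetric. The difference $B_k-B$ is $[R_1,J]$ plus a linear combination of the three terms $\nabla S$. Each $S_{\rm sk}$ commutes with $J$, and $[R_1,J]_{\rm sk}=[(R_1)_{\rm sk},J]=0$. Hence $(A_k,B_k)$ is admissible. ∎

## 3. A periodic frame and an $L^4$ estimate

From $R(JV,Z)=R(JZ,V)$ we obtain
$$R(J\nabla^3q,q)=\nabla\big(R(J\nabla^2q,q)-\tfrac12R(J\nabla q,\nabla q)\big)+\mathcal P_2 .$$
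Smooth solutions therefore satisfy
$$R(u_t,q)=\nabla Q+\tilde Q,\qquad Q\in\mathcal P_2,\quad \tilde Q\in\mathcal P_2^1. \tag{3}$$
By projecting, we may take $Q$ and $\tilde Q$ skew-Hermitian, that is, skew and commuting with $J$. The norm $\|\tilde Q\|_1$ is controlled by $\|u\|_{H^2}$.

**Lemma 5.** *Let $u:[0,T]\times\mathbb T\to N$ be smooth. Suppose that $R(u_t,q)=\nabla Q+\tilde Q$, with $Q,\tilde Q$ smooth and skew-Hermitian and $\sup_t\|\tilde Q\|_1\le K$. If $T\le T(K)$, there is a smooth periodic unitary frame of $u^*TN$ in which*
$$\nabla=\partial_x+\Theta(t),\qquad \nabla_t=\partial_t+\Omega-Q .$$
*Here $\Theta$ is skew-Hermitian, $|\Theta|\le1$, $|\dot\Theta|+|\Omega|\lesssim 1$, and $\nabla\Omega=\dot\Theta-\tilde Q$.*

*Proof.* The unitary derivative $D_t=\nabla_t+Q$ satisfies $[D_t,\nabla]=\tilde Q$. Take a $D_t$-parallel unitary frame $e$ along $x=0$, and extend it $\nabla$-parallel to $x\in\mathbb R$. In this frame $D_t=\partial_t+\omega$, where $\omega_x=-\tilde Q$ and $\omega(t,0)=0$. So $|\omega|\le K$ for $0\le x\le2\pi$.

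Write $e(t,x+2\pi)=e(t,x)g(t)$ with $g(t)\in U(n)$. Then $\dot g=g\,\omega(t,2\pi)$. Some point of the unit circle has angular distance at least $\pi/n$ from the spectrum of $g(0)$. For $T\le T(K)$, it stays at distance at least $\pi/(2n)$ from the spectrum of $g(t)$. A logarithm with its cut at this point gives $\Theta=-(2\pi)^{-1}\log g$, with $|\Theta|\le1$ and $|\dot\Theta|\lesssim1$. The frame $e\exp(x\Theta)$ is periodic and has the stated properties. ∎

We work in this frame, with $Q$ from (3) unless stated otherwise, and always take $T\le1$. Sections become functions with values in $\mathbb R^{2n}$, and $J$ becomes constant. Scalar Fourier multipliers commute with $\nabla$. The Sobolev norms defined by $\nabla$ and by $\partial_x$ are uniformly equivalent.

In particular, the Gagliardo–Nirenberg inequalities give
$$\big\||\nabla^ig|\,|\nabla^jg|\big\|_r\lesssim\|g\|_{p_1}\|g\|_{W^{l,p_2}},\qquad i+j\le l,\quad \tfrac1r=\tfrac1{p_1}+\tfrac1{p_2},\quad p_1,p_2\ge2 . \tag{4}$$
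They also give the usual Moser estimates, with constants depending on $\|q\|_\infty$:
$$\|\mathcal P_k\|_2\lesssim1+\|\nabla^kq\|_2\sim1+\|u\|_{H^{k+1}} .$$
Recall also that $\|q\|_\infty\lesssim\|q\|_2+\|\nabla^kq\|_2$ for $k\ge1$.

Let $Y_\lambda=\Pi_\lambda Y$, $\lambda=1,2,4,\dots$, be a smooth Littlewood–Paley decomposition, with $\lambda/2\le|\xi|\le2\lambda$ on the Fourier support of $Y_\lambda$ for $\lambda\geq2$. Put
$$\|Y\|_{\mathcal B}^2=\sum_\lambda\|Y_\lambda\|_4^2 .$$
This is the norm of $B^0_{4,2}$, and $\|Y\|_4\lesssim\|Y\|_{\mathcal B}$.

**Lemma 6.** *Let $F=\partial_tY-J\nabla^4Y$ on $[0,T]$. Then*
$$\|Y\|_{L^4_t\mathcal B}\lesssim T^{1/8}\big(\|Y\|_{L^\infty_tL^2}+\|F\|_{L^\infty_tH^{-2}}\big).$$

*Proof.* Identify $(\mathbb R^{2n},J)$ with $(\mathbb C^n,i)$. Let $I$ be an interval of length between $\lambda^{-2}$ and $2\lambda^{-2}$. For real $|\theta|\le1$ and scalar $\phi$ at frequency $\lambda$, we claim that
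$$\operatorname{avg}_I\|e^{it(\partial_x+i\theta)^4}\phi\|_4^4\lesssim\|\phi\|_2^4. \tag{5}$$
We may assume that $\lambda\ge8$ and that all frequencies of $\phi$ have the same sign. The $\xi$-th Fourier coefficient of the square of the solution is
$$\sum_{\xi_1+\xi_2=\xi}\hat\phi(\xi_1)\hat\phi(\xi_2)e^{it(\sigma^4+6\sigma^2l^2+l^4)/8},\qquad\sigma=\xi+2\theta,\quad l=|\xi_1-\xi_2| .$$
Each $l$ occurs at most twice. Distinct values of $l$ give time frequencies separated by $\gtrsim\lambda^2$. By the upper Ingham inequality for separated exponentials, the mean square of this sum on $I$ is $\lesssim\sum|\hat\phi(\xi_1)\hat\phi(\xi_2)|^2$. Summing over $\xi$ proves (5).

Normalize $\|Y\|_{L^\infty L^2}+\|F\|_{L^\infty H^{-2}}=1$, and set
$$f_\lambda=\|Y_\lambda\|_4^2,\qquad g_\lambda=\|Y_\lambda\|_2^2+\lambda^{-4}\|F_\lambda\|_2^2 .$$
Then $\sum_\lambda g_\lambda(t)\lesssim1$ for almost every $t$.

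Suppose $\lambda^{-2}\le T$, and partition $[0,T]$ into intervals $I$ as above. Choose $t_0\in I$ with $\|Y_\lambda(t_0)\|_2^2\le\operatorname{avg}_Ig_\lambda$. Freeze $\Theta$ at $t_0$ and diagonalize it. The resulting error in the equation is $O(\lambda^3|I|\,\|Y_\lambda\|_2)$ in $L^2$. Duhamel's formula and (5) give
$$(\operatorname{avg}_If_\lambda^2)^{1/4}\lesssim\|Y_\lambda(t_0)\|_2+\int_I\big(\|F_\lambda\|_2+\lambda\|Y_\lambda\|_2\big)dt\lesssim(\operatorname{avg}_Ig_\lambda)^{1/2}.$$

Let $\varphi\ge0$ have norm one in $L^2(0,T)$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator. Cauchy–Schwarz on each $I$, followed by the weak $(1,1)$ bound for $\mathcal M$, gives
$$\sum_{\lambda^{-2}\le T}\int_0^Tf_\lambda\varphi\lesssim\int_0^T\sum_\lambda g_\lambda\,(\mathcal M(\varphi^2))^{1/2}\lesssim\int_0^T(\mathcal M(\varphi^2))^{1/2}\lesssim T^{1/2}.$$
For $\lambda^{-2}>T$, Bernstein's inequality gives $f_\lambda\lesssim\lambda^{1/2}g_\lambda\le T^{-1/4}g_\lambda$. Therefore $\|\sum_\lambda f_\lambda\|_{L^2(0,T)}\lesssim T^{1/4}$. ∎

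## 4. The modified energy

Let $u$ be a smooth map, bounded in $L^\infty_tH^2$, with a frame as in Lemma 5. Let $(A,B)$ be admissible. Suppose that $Y\in L^\infty_tH^3\cap W_t^{1,\infty}H^{-1}$ solves
$$\nabla_tY=J\nabla^4Y+\nabla(A\nabla Y)+B\nabla Y+G. \tag{6}$$
Put $F=\partial_tY-J\nabla^4Y$.

Let $\nabla_1,\nabla_2$ act on the two factors of $Y(x_1)\otimes Z(x_2)$. They are commuting Fourier multipliers with skew-Hermitian symbols $i\xi_j+\Theta$, where $\Theta$ acts on the $j$-th factor. For an endomorphism field $S$ and a multiplier $m=m(\nabla_1,\nabla_2)$, define
$$\{S,m\}(Y,Z)=\int_{\mathbb T}S\bullet\big(m(Y\otimes Z)\big)(x,x)\,dx,\qquad S\bullet(y\otimes z)=h(Sy,z).$$
For example, $\{S,\nabla_1\nabla_2\}(Y,Z)=\langle S\nabla Y,\nabla Z\rangle$. We omit the arguments when both are $Y$. Integration by parts gives
$$\{\nabla S,m\}=-\{S,(\nabla_1+\nabla_2)m\}.$$

We say that $m$ has order $r$ if its symbol and the time derivative of its symbol are bounded in the standard class $S^r(\mathbb R^2)$. For $m$ of order zero,
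$$|\{S,m\}(Y,Z)|\lesssim\sup|m|\;\|S\|_{H^1}\|Y\|_2\|Z\|_2, \tag{7}$$
$$|\{S,m\}(Y,Z)|\lesssim\|S\|_2\|Y\|_4\|Z\|_4. \tag{8}$$
Estimate (7) follows from $\|\hat S\|_{\ell^1}\lesssim\|S\|_{H^1}$. Estimate (8) is the Coifman–Meyer theorem on the torus: a bilinear multiplier with symbol in $S^0(\mathbb R^2)$ maps $L^4\times L^4$ to $L^2$ [CM, FS].

For $L\ge1$, set
$$\rho_4=(\nabla_1^4+\nabla_2^4+L^4)^{-1},\qquad\rho_2=(\nabla_1^2+\nabla_2^2-L^2)^{-1}.$$
Define
$$\mathcal E=\tfrac12\|Y\|_2^2-\{A_{\rm sy}J,\nabla_1\nabla_2\rho_4\}+\{\tilde PJ,\nabla_1\rho_4\}-\tfrac12\{PJ,\rho_2\}.$$
Write this as $\frac12\|Y\|_2^2+\sum_{j=1}^3\{S_j,m_j\}$. Each $S_j\in\mathcal P_0$ is bounded in $H^1$. Each $m_j$ has order $-2$ and satisfies $|m_j|\lesssim L^{-2}$. By (7), we can fix $L$, depending on the $H^2$ bound, so that
$$\tfrac14\|Y\|_2^2\le\mathcal E\le\tfrac34\|Y\|_2^2. \tag{9}$$

**Lemma 7.** *With these definitions,*
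$$\frac{d\mathcal E}{dt}=\big\langle G-\tfrac12(\nabla B)Y,Y\big\rangle+\sum_j\{\partial_tS_j,m_j\}+O\big(\|Y\|_2^2+\|F\|_{H^{-2}}\|Y\|_2\big).$$

*Proof.* Since $P$ is skew, $\langle(\nabla P)\nabla Y,Y\rangle=-\langle P\nabla^2Y,Y\rangle$. Hence
$$\tfrac12\tfrac d{dt}\|Y\|_2^2=\big\langle G-\tfrac12(\nabla B)Y,Y\big\rangle-\{A_{\rm sy},\nabla_1\nabla_2\}+\{\tilde P,\nabla_1\}-\tfrac12\{P,\nabla_1^2-\nabla_2^2\}.$$

In $\frac d{dt}\{S,m\}$, substitute $\partial_tY=J\nabla^4Y+F$. The term $J\nabla^4Y$ contributes $\{SJ,(\nabla_1^4\pm\nabla_2^4)m\}$. The sign is $+$ if $S$ anticommutes with $J$, and $-$ if it commutes. The three corrections therefore contribute
$$\{A_{\rm sy},\nabla_1\nabla_2(1-L^4\rho_4)\}-\{\tilde P,\nabla_1(1-L^4\rho_4)\}+\tfrac12\{P,(\nabla_1^2-\nabla_2^2)(1+L^2\rho_2)\}.$$
This cancels the last three terms above, up to multipliers of order zero. Estimate (7) bounds these remainders and the terms containing $\partial_tm_j$. It also bounds the terms containing $F$, because $m_j$ has order $-2$. ∎

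Now let $u$ be a smooth solution, and let $S\in\mathcal P_0$ be any coefficient. The equation gives $\nabla_tS=c\nabla^4q+\tilde c\nabla^3q+\mathcal P_2$. Also
$$c\nabla^4q=\nabla^2(c\nabla^2q)-2\nabla((\nabla c)\nabla^2q)+(\nabla^2c)\nabla^2q,$$
and $\tilde c\nabla^3q=\nabla(\tilde c\nabla^2q)-(\nabla\tilde c)\nabla^2q$. Together with Lemma 5, this yields
$$\begin{gathered}\partial_tS=\nabla^2(c(q)\nabla^2q)+\nabla b_1+b_0,\\ |b_1|\lesssim(1+|\nabla q|)|\nabla^2q|,\qquad|b_0|\lesssim(1+|\nabla q|^2+|\nabla^2q|)^2 .\end{gathered} \tag{10}$$
The constants here require only the $H^2$ bound.

**Proposition 8.** *Let $u$ be a smooth solution with $\|u\|_{L^\infty H^3}\le K$, and let $Y$ solve (6). Suppose that, for some constant $r\ge0$,*
$$\|G\|_{H^{-2}}\le K'(\|Y\|_2+r),\qquad|\langle G,Y\rangle|\le K'(\|Y\|_4+r)^2 .$$
*If $T\le T(K,K',A,B)$, then $\|Y\|_{L^\infty L^2}\le2\|Y(0)\|_2+r$.*

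*Proof.* Elements of $\mathcal P_1$ are bounded in $L^\infty$, and those of $\mathcal P_2$ are bounded in $L^2$. We have
$$F=\nabla^2(AY)+\nabla((B-\nabla A)Y)+(Q-\Omega-\nabla B)Y+G .$$
Since $L^1\subset H^{-1}$, it follows that $\|F\|_{H^{-2}}\lesssim\|Y\|_2+r$.

By (10), $\|\partial_tS_j\|_{H^{-2}}\lesssim1$. The symbol $(1+(\xi_1+\xi_2)^2)m_j$ has order zero, so (8) gives $|\{\partial_tS_j,m_j\}|\lesssim\|Y\|_4^2$. Lemma 7 now gives $|\dot{\mathcal E}|\lesssim(\|Y\|_4+r)^2$. By (9) and Lemma 6,
$$\tfrac14\|Y\|_{L^\infty L^2}^2\le\tfrac34\|Y(0)\|_2^2+CT^{3/4}(\|Y\|_{L^\infty L^2}+r)^2 .$$
Choose $T$ so that $CT^{3/4}\le1/32$. ∎

## 5. Proof of Theorem 1

### Step 1. Estimate (1) when $u$ is smooth

It suffices to work on an interval of length $T(K)$ and iterate. Since $N$ is bounded, we may assume that $\|u(0)-v(0)\|_2$ is small in terms of $K$. By interpolation, both maps are bounded in $C^{1/2}_tH^1$. So, for small $T(K)$, they remain uniformly close.

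Define $Y=\exp_u^{-1}v$. Then $|Y|\sim|u-v|$, $\|Y\|_{L^\infty H^3}\lesssim1$, and $\partial_tY\in L^\infty H^{-1}$. In particular, $q,\nabla q,Y,\nabla Y,\nabla^2Y$ are uniformly bounded.

Let $\mathsf H(Y)$ and $\mathsf V(Y)$ be the horizontal and vertical differentials of $\exp:TN\to N$ at $Y$. The chain rule gives
$$\nabla_tY=\mathsf V(Y)^{-1}\big(X(v)-\mathsf H(Y)X(u)\big). \tag{11}$$
For rough $v$, this follows in $H^{-1}$ by mollifying in time. The spatial identities below extend from smooth maps to $H^3$ by density.

The right side of (11) vanishes for $Y\equiv0$. By the Jacobi equation, $\mathsf H(\sigma Y)$ and $\mathsf V(\sigma Y)$ agree with parallel transport up to $O(\sigma^2)$. So its linear part in $Y$ is $\mathcal L_uY$.

Set $b=1+|\nabla^2q|+|\nabla^3Y|$, which is bounded in $L^2$. We claim that
$$\begin{gathered}\nabla_tY=\mathcal L_uY+G^0+\nabla G^1,\\|G^0|\lesssim b|Y|+|\nabla Y|^2+|\nabla Y||\nabla^2Y|,\qquad|G^1|\lesssim b|Y|^2 .\end{gathered} \tag{12}$$

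The part $M\nabla q+f$ of $X$ contributes to (11) a smooth function of $(q,\nabla q,Y,\nabla Y,\nabla^2Y)$ that is affine in $\nabla^2Y$. Its Taylor remainder satisfies the bound for $G^0$.

For the part $J\nabla^3q$, give $\nabla^jY$ and $\nabla^{j-1}q$ weight $j$, for $j\ge1$. Differentiate $v_x=\mathsf H q+\mathsf V\nabla Y$ three times. This shows that the contribution to (11) is a sum of monomials of weight four, with coefficients smooth in $(u,Y)$. After the linear part is subtracted, the coefficients have the following properties.

* A monomial containing no derivative of $Y$ has coefficient $O(|Y|^2)$.
* A monomial containing exactly one factor $\nabla^jY$ has coefficient $O(|Y|)$.
* The coefficient of $\nabla^4Y$ is $O(|Y|^2)$. The coefficients of $\nabla Y\otimes\nabla^3Y$ and $\nabla^2Y\otimes\nabla^2Y$ are $O(|Y|)$.

The first two statements are Taylor's theorem. For the third, these monomials do not involve $q$, so they can be computed with $u$ constant. The expression is then $J\nabla^3v_x$ in normal coordinates. In these coordinates the Christoffel symbols are $O(|Y|)$, and $J(Y)-J(0)=O(|Y|^2)$ because $J$ is parallel.

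The monomials $\nabla^4Y$ and $\nabla^3q$ thus have coefficients $O(|Y|^2)$. Moving one derivative outside writes them as $\nabla G^1+O(b|Y|)$. Monomials with a factor of weight three are $O(b|Y|)$. Every other monomial is $O(|Y|+|\nabla Y|^2+|\nabla Y||\nabla^2Y|)$. This proves (12).

By (4) with $l=3$ and $p_2=2$,
$$\|CY+G^0\|_1\lesssim\|Y\|_2,\qquad\|CY+G^0\|_{4/3}\lesssim\|Y\|_4 .$$
Moreover, $\|G^1\|_1\lesssim\|Y\|_2$, and
$$|\langle\nabla G^1,Y\rangle|\lesssim\|b\|_2\|Y\|_4^2\|\nabla Y\|_\infty\lesssim\|Y\|_4^2 .$$
Lemma 4 and Proposition 8 with $r=0$ prove (1) for smooth $u$.

### Step 2. Bounds for smooth solutions

Let $k\ge2$ and $G\in\mathcal P^k_{k+2}$. Under an $H^3$ bound on $u$,
$$\|G\|_1\lesssim1+\|\nabla^kq\|_2,\qquad\|G\|_{4/3}\lesssim1+\|\nabla^kq\|_4. \tag{13}$$
Under an $H^4$ bound, we also have $\|G\|_2\lesssim1+\|\nabla^kq\|_2$.

To see this, discard the bounded factors $\nabla q$ and put $g=\nabla^2q$. A monomial becomes $\prod_{i=1}^m\nabla^{l_i}g$, with $\sum l_i\le k+2-2m$. The case $m\le1$ is immediate. For $m=2$, use (4) with $l=k-2$ and $(p_1,p_2)=(2,2)$, $(2,4)$, or $(\infty,2)$. For $m\ge3$, put $m-1$ factors in $L^\infty$ at the cost of one derivative each. The total order is then at most $k-2$, so interpolation bounds the $L^2$ norm by $C(1+\|g\|_{H^{k-2}})$.

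By (2), (13) and Proposition 8, a smooth solution with $\|u\|_{L^\infty H^3}\le K$ satisfies
$$\|\nabla^kq(t)\|_2\le2\|\nabla^kq(0)\|_2+1,\qquad0\le t\le T(K,k). \tag{14}$$
In addition, $\frac d{dt}\|q\|_2^2=-2\langle u_t,\nabla q\rangle$ is bounded in terms of $K$.

Suppose that $\|u_0\|_{H^3}\le K_0$. A continuity argument using this last bound and (14) with $k=2$ bounds $\|u\|_{H^3}$ by $C(K_0)$ up to a time $T(K_0)$. Iterating (14) on this interval gives, for as long as the smooth solution exists,
$$1+\|u(t)\|_{H^m}\le C(K_0,m)(1+\|u_0\|_{H^m}),\qquad m\ge3,\quad t\le T(K_0). \tag{15}$$

### Step 3. Existence for smooth data

For $0<\varepsilon\le1$, consider $u_t=X_\varepsilon(u):=X(u)-\varepsilon\nabla^3q$. This is the parabolic regularization used in [CO, O1]. Let $\pi$ be the nearest-point projection onto $N$. The ambient system
$$U_t=X_\varepsilon(\pi U)-\varepsilon\partial_x^4(U-\pi U)$$
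has principal part $(J\,d\pi(U)-\varepsilon)\partial_x^4U$. It is strongly parabolic near $N$, so standard quasilinear parabolic theory gives a local smooth solution. Since $U-\pi U$ is normal to $N$,
$$\tfrac12\tfrac d{dt}\|U-\pi U\|_2^2=-\varepsilon\|\partial_x^2(U-\pi U)\|_2^2 .$$
Hence the solution stays in $N$.

While $\|u\|_{H^6}\le K$, use Lemma 5 with $Q=0$ and $\tilde Q=R(u_t,q)$. Then $\Omega$ and $\partial_tS_j$ are bounded in $H^1$. For $k\ge5$, the field $W=\nabla^kq$ satisfies (2) with the extra terms $-\varepsilon\nabla^4W+\varepsilon\mathcal P_{k+2}$. Consequently,
$$\|F\|_{H^{-2}}\lesssim1+\|W\|_2+\varepsilon\|\nabla^2W\|_2 .$$
Lemma 7, estimate (7), and the $L^2$ bound on $G_k$ give
$$\dot{\mathcal E}\le-\varepsilon\|\nabla^2W\|_2^2+C\varepsilon\|\nabla^2W\|_2\|W\|_2+C(1+\|W\|_2^2)\le C(1+\mathcal E),$$
uniformly in $\varepsilon$.

Take $k=5$, and note again that $\frac d{dt}\|q\|_2^2$ is bounded. A continuity argument gives an $H^6$ bound on an interval independent of $\varepsilon$. The cases $k>5$ then bound all higher norms there. By compactness, a subsequence converges as $\varepsilon\to0$ to a smooth solution. By (15), this solution extends to $[0,T(K_0)]$.

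### Step 4. Rough solutions

For (i), approximate $u(0)$ in $H^3$ by smooth maps. The corresponding smooth solutions $u^j$ are bounded in $H^3$ on $[0,T(K)]$. Apply Step 1 to $(u^j,u)$ and to $(u^j,v)$, and let $j\to\infty$. Iteration gives (1).

For (ii), we use the Bona–Smith argument [BS] in dyadic form; compare [IT]. Fix an integer $m>s$. For $j\ge j_0(K_0)$, let $u^j$ be the smooth solution with data $\pi(\Pi_{\le2^j}u_0)$. These data are bounded in $H^3$, so the solutions have a common lifespan depending only on $K_0$. Put
$$\kappa_j=2^{sj}\|u_0-\Pi_{\le2^j}u_0\|_2+2^{(s-m)j}\big(1+\|\Pi_{\le2^j}u_0\|_{H^m}\big).$$
By Young's inequality, $u_0\mapsto(\kappa_j)$ is continuous from $H^s$ to $\ell^2$. Estimates (1) and (15) bound $u^{j+1}-u^j$ in $L^2$ and in $H^m$. Together they give
$$2^{sl}\|\Pi_{2^l}(u^{j+1}-u^j)\|_{L^\infty L^2}\lesssim2^{-\min(s,m-s)|l-j|}(\kappa_j+\kappa_{j+1}).$$
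Thus $u^j$ converges in $C_tH^s$ to a solution $u$, and
$$\|u-u^j\|_{C_tH^s}^2\lesssim\sum_{i\ge j}\kappa_i^2 .$$
The convergence is uniform on compact sets of data in $H^s$. For fixed $j$, the map $u_0\mapsto u^j\in C_tH^s$ is continuous, by interpolation between (1) and (15). Hence $u_0\mapsto u$ is continuous. ∎

## 6. Proof of Theorem 2

The key point is that (14) with $k=2$ needs only an $H^2$ bound.

**Proposition 9.** *Let $u$ be a smooth solution on $[0,T]$ with $\|u\|_{L^\infty H^2}\le K$. If $T\le T(K)$, then*
$$\|\nabla^2q\|_{L^\infty L^2}\le2\|\nabla^2q(0)\|_2+1 .$$

*Proof.* All constants in this proof depend on $u$ only through $K$. Put
$$w=\nabla q,\quad W=\nabla^2q,\quad\Lambda=1+\|W\|_{L^\infty L^2},\quad y(t)=1+\|w\|_{\mathcal B},\quad z(t)=1+\|W\|_{\mathcal B}.$$

**Space-time bounds.** We have $\partial_tq-J\nabla^4q=\mathcal P_2-\Omega q$. This is $O(1)$ in $H^{-1}$ and $O(\Lambda)$ in $L^2$. Differentiate, using $[\partial_t,\nabla]=\dot\Theta$. With $F=\partial_tW-J\nabla^4W$, we obtain
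$$\|\partial_tw-J\nabla^4w\|_{H^{-2}}\lesssim1,\qquad\|F\|_{H^{-3}}\lesssim1,\qquad\|F\|_{H^{-2}}\lesssim\Lambda .$$
Lemma 6 and Bernstein's inequality give, respectively,
$$\int_0^Ty^2z^2\,dt\lesssim T^{1/2}\Lambda^2, \tag{16}$$
$$\|W_\nu\|_4+\nu^{-2}\|F_\nu\|_4\lesssim\nu^{1/4}\min(\Lambda,\nu). \tag{17}$$
By (4), we also have $\|w\|_8^2\lesssim z$.

**Reduction to cubic terms.** Apply Lemma 7 to (2) with $k=2$. The expression $G_2-\frac12(\nabla B_2)W$ belongs to $\mathcal P_4^2$. Each of its monomials either has the form $c(q)(W,W)$, or is bounded by $C(1+|w|)^2(1+|w|^2+|W|)$. Paired with $W$, those of the second kind give $O(y^2z^2)$.

For $\partial_tS_j$, use (10). There $\|b_1\|_2\lesssim yz$ and $\|b_0\|_2\lesssim z^2$. By (8), both
$$\{\nabla b_1,m_j\}(W,W)=-\{b_1,(\nabla_1+\nabla_2)\nabla_1m_j\}(w,W)$$
and
$$\{b_0,m_j\}(W,W)=\{b_0,\nabla_1\nabla_2m_j\}(w,w)$$
are $O(y^2z^2)$. The remaining term is $\{cW,(\nabla_1+\nabla_2)^2m_j\}(W,W)$.

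Therefore, up to $O(y^2z^2+\Lambda^2)$, the derivative $\dot{\mathcal E}$ is a finite sum of terms $\mathsf Q(c,W,W,W)$. Here $c\in\mathcal P_0$, and
$$\mathsf Q(c,Z_1,Z_2,Z_3)=\{cZ_1,m\}(Z_2,Z_3)$$
with $m$ of order zero. By (8), $\mathsf Q$ and $\partial_t\mathsf Q$ are translation-invariant quadrilinear forms bounded on $(L^4)^4$. We use only these properties, which are preserved by permuting the last three arguments.

We claim that, for all large $L_1$ and all $t\le T$,
$$\Big|\int_0^t\mathsf Q(c,W,W,W)\,dt'\Big|\lesssim\big(L_1^{-1/4}+L_1T^{1/2}\big)\Lambda^2. \tag{18}$$

**Terms estimated directly.** Decompose the three copies of $W$ dyadically, and sort the terms by the first position at which the lowest frequency occurs. After permuting arguments, it suffices to consider
$$\sum_\mu\mathsf Q(c,W_{\ge\mu},W_{\ge\mu},W_\mu),$$
where either inequality may be strict. The terms with $\mu\le L_1$ sum to $O(L_1yz^2)$.

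For $\mu>L_1$, let $c^\mu=\Pi_{\le\delta\mu}c$, where $\delta$ is a small absolute dyadic constant. We have $\partial_xc=c_1w+c_2$, with $c_1,c_2$ bounded in $H^1\subset C^{1/2}$. Multiplication by a $C^{1/2}$ function is bounded on $B^0_{4,2}$. Hence $\|c\|_{B^1_{4,2}}\lesssim y$, and so $\sum_\mu\mu^2\|c-c^\mu\|_4^2\lesssim y^2$. The contribution of $c-c^\mu$ is therefore at most
$$Cz^2\sum_\mu\|c-c^\mu\|_4\,\mu\|w_\mu\|_4\lesssim y^2z^2 .$$
By (16), both contributions are consistent with (18).

It remains to treat
$$\mathsf Q(c^\mu,W_{\lambda_1},W_{\lambda_2},W_\mu),\qquad\lambda_1,\lambda_2\ge\mu>L_1. \tag{19}$$
These terms vanish unless $\lambda_1\sim\lambda_2=:\lambda$.

**Nonresonance.** The frequencies in (19) satisfy
$$\xi_0+\xi_1+\xi_2+\xi_3=0,\qquad|\xi_0|\lesssim\delta\mu,\qquad|\xi_1|\sim|\xi_2|\sim\lambda,\qquad|\xi_3|\sim\mu .$$
Let $\chi$ be a product of smooth dyadic cutoffs that equals one on these Fourier supports and is supported in a region of the same form. On the complexification of $(\mathbb R^{2n})^{\otimes3}$, put
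$$\Psi=\sum_{j=1}^3J_j(i\xi_j+\Theta_j)^4,$$
where the subscript indicates the tensor factor. Restrict to a joint eigenspace $J_j=i\epsilon_j$, with $\epsilon_j=\pm1$. It is invariant under every $\Theta_j$. On it,
$$\Psi=i\psi+O(\lambda^3),\qquad\psi=\sum_{j=1}^3\epsilon_j\xi_j^4 .$$

For real $\xi,\eta$,
$$|(\xi+\eta)^4-\xi^4-\eta^4|=2|\xi\eta|(2\xi^2+3\xi\eta+2\eta^2)\ge|\xi\eta|(\xi^2+\eta^2).$$
When $\xi_0=0$, this gives
$$|\psi|\gtrsim\Delta,\qquad\text{where }\Delta=\begin{cases}\lambda^4,&\epsilon_1=\epsilon_2,\\ \lambda^3\mu,&\epsilon_1=-\epsilon_2;\end{cases}$$
the case of three equal signs is immediate. In general, replacing $\xi_2$ by $\xi_2+\xi_0$ changes $\psi$ by $O(\delta\lambda^3\mu)$. Fix $\delta$ small and then take $L_1$ large. It follows that $|\Psi^{-1}|\lesssim\Delta^{-1}$ on the support of $\chi$.

Eliminate $\xi_2$ and use the variables $(\xi_0/\mu,\xi_1/\lambda,\xi_3/\mu)$. In these variables, $\Psi/\Delta$ and its time derivative are polynomials with bounded coefficients. When $\epsilon_1=-\epsilon_2$, this uses the cancellation of the terms $\xi_1^4$. Thus $\lambda^3\mu\,\chi\Psi^{-1}$ and its time derivative are bounded in $C_c^\infty$ in these variables. Fourier inversion gives
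$$\chi\Psi^{-1}=\int_{\mathbb R^3}\kappa(t,\zeta)e^{i(\zeta_0\xi_0+\zeta_1\xi_1+\zeta_3\xi_3)}d\zeta,\qquad\|\kappa\|_{L^1_\zeta}+\|\partial_t\kappa\|_{L^1_\zeta}\lesssim(\lambda^3\mu)^{-1}.$$

Define $\tilde{\mathsf Q}$ by applying $\chi\Psi^{-1}$ to $\hat Z_1\otimes\hat Z_2\otimes\hat Z_3$ in the Fourier expansion of $\mathsf Q$. Componentwise, it is a superposition of $\mathsf Q$ evaluated on translates. So $\tilde{\mathsf Q}$ and $\partial_t\tilde{\mathsf Q}$ have norm $O((\lambda^3\mu)^{-1})$ on $(L^4)^4$.

**Integration by parts in time.** By construction, (19) equals
$$\frac d{dt}\,\tilde{\mathsf Q}(c^\mu,W_{\lambda_1},W_{\lambda_2},W_\mu)$$
minus three kinds of error. In the first, $\tilde{\mathsf Q}$ is replaced by $\partial_t\tilde{\mathsf Q}$. In the second, one $W_\nu$ is replaced by $F_\nu$. In the third, $c^\mu$ is replaced by $\partial_tc^\mu$.

By (17), the boundary terms and the first two kinds of error are bounded by
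$$C(\lambda^3\mu)^{-1}\lambda^2(\lambda^{1/4}\Lambda)^2\mu^{5/4}=C\lambda^{-1/2}\mu^{1/4}\Lambda^2 .$$
Their sum over $\lambda\ge\mu>L_1$ is $O(L_1^{-1/4}\Lambda^2)$.

For the third kind, use (10) with $\|b_1\|_{4/3}\lesssim z$ and $\|b_0\|_2\lesssim z^2$. Bernstein's inequality gives
$$\|\partial_tc^\mu\|_4\lesssim\mu^2z+\mu^{1/4}z^2 .$$
Also $\|W_\nu\|_4\lesssim z$, and $\|W_\nu\|_4\lesssim\nu\|w_\nu\|_4\lesssim\nu^{5/4}\|w_\nu\|_2$. This error is therefore at most
$$Cz^2\Big((\mu/\lambda)^2\|w_\lambda\|_4\|w_\mu\|_4+(\mu/\lambda)^{1/2}\|w_\lambda\|_2\|w_\mu\|_2\Big).$$
By Schur's test, its sum is $O(y^2z^2)$. With (16), this proves (18).

Finally, choose $L_1$ large and then $T$ small, both depending only on $K$. By (9), (16) and (18),
$$\tfrac14\|W\|_{L^\infty L^2}^2\le\tfrac34\|W(0)\|_2^2+\tfrac1{32}\Lambda^2 .$$
The proposition follows. ∎

*Proof of Theorem 2.* Suppose that $\|u(t)\|_{H^2}\le K$ on a maximal interval $[0,T^*)$ with $T^*<\infty$. By Theorem 1, on each compact subinterval $u$ is a limit in $C_tH^3$ of smooth solutions. Iterate Proposition 9 for these solutions, with bound $K+1$, and pass to the limit. This gives
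$$\|u(t)\|_{H^3}\le C_Ke^{C_Kt}(1+\|u_0\|_{H^3}).$$
The lifespan in $H^s$ depends only on the $H^3$ norm, so $u$ extends past $T^*$. This is a contradiction.

For (A), the energy is conserved by smooth solutions, and hence by all our solutions. Since
$$\|q\|_4^4\lesssim\|q\|_2^3(\|q\|_2+\|\nabla q\|_2),$$
bounds on $|E|$ and $\|q\|_2$ imply an $H^2$ bound. It remains to bound $\|q\|_2$ on finite time intervals in cases (a)–(c).

In case (b), and in case (a) with $\alpha\beta>0$, we have $E/\beta\ge c_0\|q\|_2^2-C$ for some $c_0>0$. This suffices.

In the other cases, use
$$\tfrac12\tfrac d{dt}\|q\|_2^2=-\langle u_t,\nabla q\rangle,\qquad\langle J\nabla^3q,\nabla q\rangle=0 .$$
If $\alpha=\gamma=0$, then $\|\nabla q\|_2$ is conserved, and
$$\Big|\frac d{dt}\|q\|_2^2\Big|\lesssim\|q\|_\infty^2\|\nabla q\|_2^2\lesssim1+\|q\|_2^2 .$$
Gronwall's inequality applies. In case (c), the equation is (B) with $a_3=0$. Since $J$ and $R(Jq,q)$ are skew, $\|q\|_2$ is conserved. ∎

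## 7. Proof of Theorem 3

We may assume $2\le s<3$. Normalize the metric so that $S^5\to\mathbb{CP}^2$ is a Riemannian submersion; then $\mathcal H=4$. For a large integer $k$, put $(k_0,k_1,k_2)=(0,1,k)$, and let
$$g_x[z_0:z_1:z_2]=[z_0:e^{ix}z_1:e^{ikx}z_2].$$

The $g_x$ are holomorphic isometries. Along a curve $x\mapsto g_xp$, the field $\operatorname{grad}E$ is therefore equivariant. Its value at $x=0$ is $\operatorname{grad}e(p)$, where $e(p)=E(x\mapsto g_xp)/2\pi$. Hence $u(t,x)=g_xp(t)$ solves (A) whenever $\dot p=J\operatorname{grad}e(p)$.

Write
$$p=[\sqrt{\mu_0}:\sqrt{\mu_1}e^{i\theta_1}:\sqrt{\mu_2}e^{i\theta_2}],\qquad\mu_0=1-\mu_1-\mu_2,$$
and set $\bar k=\sum\mu_jk_j$ and $m_r=\sum\mu_j(k_j-\bar k)^r$. The horizontal lift of the curve has components $z_je^{i(k_j-\bar k)x}$. It follows that $|q|^2=m_2$ and $|\nabla q|^2=m_4-m_2^2$. Thus
$$e=\tfrac\beta2(m_4-m_2^2)+\tfrac\alpha2m_2+4\gamma m_2^2 .$$
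Since $J\operatorname{grad}\mu_j=2\partial_{\theta_j}$, the $\mu_j$ are constant in time and $\dot\theta_j=2\partial_{\mu_j}e$.

Take $\mu_2=k^{-2s}$ and $\mu_1\in[\frac14,\frac12]$. In the affine chart $(z_1/z_0,z_2/z_0)$, these smooth global solutions are bounded in $L^\infty_tH^s$, uniformly in $k$. For $1\le r\le4$, we have $m_r=O(1)$ and
$$\partial_{\mu_j}m_r=(k_j-\bar k)^r-(-\bar k)^r-rk_jm_{r-1}.$$
Differentiating once more gives
$$\partial_{\mu_1}\dot\theta_2=-4\beta k^3+O(k^2).$$

Let $\delta_k=k^{-(s+3)/2}$. Let $u_k$ and $v_k$ have zero initial phases, with $\mu_1=\frac14$ and $\mu_1=\frac14+\delta_k$ respectively. Their initial $L^2$ distance is comparable to $\delta_k$. Their phases $\theta_2$ differ by $\pi$ at a time
$$t_k\sim(k^3\delta_k)^{-1}=k^{(s-3)/2}\to0 .$$
At that time, their second affine coordinates differ pointwise by $\gtrsim k^{-s}$. The ratio in Theorem 3 is therefore $\gtrsim k^{-s}/\delta_k=k^{(3-s)/2}\to\infty$. ∎

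## References

[BIT] A. Babin, A. Ilyin, E. Titi, *On the regularization mechanism for the periodic Korteweg–de Vries equation*, Comm. Pure Appl. Math. 64 (2011).

[BS] J. Bona, R. Smith, *The initial-value problem for the Korteweg–de Vries equation*, Philos. Trans. Roy. Soc. London A 278 (1975).

[BGT] N. Burq, P. Gérard, N. Tzvetkov, *Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds*, Amer. J. Math. 126 (2004).

[C] H. Chihara, *Fourth-order dispersive systems on the one-dimensional torus*, J. Pseudo-Differ. Oper. Appl. 6 (2015).

[CO] H. Chihara, E. Onodera, *A fourth-order dispersive flow into Kähler manifolds*, Z. Anal. Anwend. 34 (2015), 221–249.

[CM] R. Coifman, Y. Meyer, *Au delà des opérateurs pseudo-différentiels*, Astérisque 57 (1978).

[DW] Q. Ding, Y. Wang, *Vortex filament on symmetric Lie algebras and generalized bi-Schrödinger flows*, Math. Z. 290 (2018).

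[FS] D. Fan, S. Sato, *Transference on certain multilinear multiplier operators*, J. Aust. Math. Soc. 70 (2001).

[IT] M. Ifrim, D. Tataru, *Local well-posedness for quasi-linear problems: a primer*, Bull. Amer. Math. Soc. 60 (2023).

[K] T. Kato, *Unconditional well-posedness for the fourth order nonlinear Schrödinger type equations on the torus*, arXiv:2501.11455.

[M] H. McGahagan, *An approximation scheme for Schrödinger maps*, Comm. Partial Differential Equations 32 (2007).

[MT] L. Molinet, T. Tanaka, *Unconditional well-posedness for some nonlinear periodic one-dimensional dispersive equations*, arXiv:2105.08731.

[O1] E. Onodera, *Local existence of a fourth-order dispersive curve flow on locally Hermitian symmetric spaces and its application*, arXiv:1606.04664.

[O2] E. Onodera, *Uniqueness of 1D generalized bi-Schrödinger flow*, arXiv:2005.10575.

[O3] E. Onodera, *Local well-posedness for a fourth-order nonlinear dispersive system on the 1D torus*, arXiv:2411.00452.

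[O4] E. Onodera, *Local well-posedness for fourth-order nonlinear dispersive systems on the one-dimensional torus under structural conditions*, arXiv:2607.06301.

[RRS] I. Rodnianski, Y. Rubinstein, G. Staffilani, *On the global well-posedness of the one-dimensional Schrödinger map flow*, arXiv:0811.0848.

[S] J. Segata, *Refined energy inequality with application to well-posedness for the fourth order nonlinear Schrödinger type equation on torus*, arXiv:1202.3211.

[WZ] S. Wang, Y. Zhou, *Periodic Schrödinger map flow on Kähler manifolds*, arXiv:2302.09969.

[Z] A. Zygmund, *On Fourier coefficients and transforms of functions of two variables*, Studia Math. 50 (1974).
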